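\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{{\partial\mathbb{D}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\wlim}{w-lim}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Limiting zero distributions for variable OPUC]{All limiting zero distributions of orthogonal polynomials with varying Verblunsky coefficients}
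\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider orthogonal polynomials on the unit circle whose Verblunsky coefficients $\alpha_{n,N}$ tend to $\alpha(s)$ as $n/N\to s$, for almost every $s\in[0,t]$. Kozhan and \v{S}tampach found the limiting zero distribution as $n/N\to t$ when $|\alpha_{n-1,N}|^{1/n}\to1$, and asked what happens otherwise. First, we determine for every $\alpha$ exactly which measures on the closed disk are limit points of the zero-counting measures. Second, we determine for every $A\in[0,1]$ exactly which measures are limits when $|\alpha_{n-1,N}|^{1/n}\to A$. Third, we prove a variable Mhaskar--Saff theorem, which gives the limit explicitly in terms of the decay rate of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

An array $\{\alpha_{n,N}\mid n\in\N_0,\ N\in\N\}$ of points of the unit disk $\D$ generates monic orthogonal polynomials on the unit circle (OPUC) through
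\[
\Phi_{0,N}=1,\qquad \Phi_{n+1,N}(z)=z\Phi_{n,N}(z)-\bar\alpha_{n,N}\Phi_{n,N}^*(z),
\]
where $\Phi_{n,N}^*(z)=z^n\overline{\Phi_{n,N}(1/\bar z)}$. The zeros of $\Phi_{n,N}$ lie in $\D$, and we write $\nu_{n,N}$ for their normalized counting measure. Fix $t>0$. We say that the array has the \emph{profile} $\alpha:[0,t]\to\overline{\D}$ if
\begin{equation}\label{eq:profile}
\lim_{n/N\to s}\alpha_{n,N}=\alpha(s)\quad\text{for a.e. }s\in[0,t].
\end{equation}
A function is called a profile if this holds for some array. For instance, every a.e.\ continuous function with values in $\overline\D$ is a profile.

For $a\in[0,1]$, let $\nu_a$ be the equilibrium measure of the arc $\{\ee^{\ii\theta}\mid |\sin(\theta/2)|\ge a\}$, with $\nu_1=\delta_{-1}$. Let $\calP$ denote balayage onto $\T$. Kozhan and \v{S}tampach \cite[Thm.~16]{KS} proved that \eqref{eq:profile} implies
\begin{equation}\label{eq:KS}
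\wlim_{n/N\to t}\calP(\nu_{n,N})=\sigma_t,\qquad\text{where}\quad \sigma_t=\frac1t\int_0^t\nu_{|\alpha(s)|}\,\dd s .
\end{equation}
Their main theorem on OPUC \cite[Thm.~18]{KS} says that the measures $\nu_{n,N}$ themselves tend to $\sigma_t$ if, in addition,
\begin{equation}\label{eq:A}
\lim_{n/N\to t}|\alpha_{n-1,N}|^{1/n}=A
\end{equation}
holds with $A=1$. They left open the problem of finding the limiting zero distribution for $A<1$, that is, of a variable version of the Mhaskar--Saff theorem \cite[Rem.~22]{KS}. We solve this problem here.

\subsection{Informal summary of main results}

For $\zeta=\ee^{\ii\theta}$ put $y=y(\zeta)=|\sin(\theta/2)|$, and let
\[
a^*(s)=\esssup_{s\le x\le t}|\alpha(x)|,\qquad t_0=\inf\{s\in[0,t]\mid \alpha=0\text{ a.e. on }[s,t]\}.
\]
The answer involves the function
\begin{equation}\label{eq:T}
T_t(\zeta)=\frac1t\int_{\{s\in[0,t)\,\mid\, a^*(s)<y\}}\frac{y\,\dd s}{\sqrt{y^2-|\alpha(s)|^2}}\quad(\zeta\ne1),\qquad T_t(1)=1-\frac{t_0}{t}.
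\end{equation}
This is a part of the density of $\sigma_t$ at $\zeta$. It counts only those $s$ that are not separated from the endpoint $t$ by a stretch on which $\zeta$ lies in the spectral gap.

Our first result (Theorem~\ref{thm:points}) requires nothing beyond \eqref{eq:profile}. A probability measure $\nu$ on $\overline\D$ is a limit point of $\nu_{n,N}$, for some array with profile $\alpha$, if and only if
\begin{equation}\label{eq:M}
\calP(\nu)=\sigma_t\quad\text{and}\quad\int_\D\frac{1-|w|^2}{|\zeta-w|^2}\,\dd\nu(w)\le T_t(\zeta)\ \text{ for a.e. }\zeta\in\T .
\end{equation}
We denote the set of these measures by $\calM_t(\alpha)$. The inequality in \eqref{eq:M} is a new constraint, which does not follow from \eqref{eq:KS}; see Example~\ref{ex:barrier}.

Our second result (Theorem~\ref{thm:limits}) describes the full limits as $n/N\to t$ under \eqref{eq:A}. They are exactly the measures $\nu\in\calM_t(\alpha)$ whose Green potential attains its maximum at the origin and equals $\log(1/A)$ there. The case $A=1$ is the theorem of Kozhan and \v{S}tampach. A value $A<1$ can occur if and only if $t_0<t$, and then there are uncountably many limits.

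For $A<1$, a formula for the limit therefore needs more data than $\alpha$ and $A$. Our third result (Theorem~\ref{thm:MS}) gives such a formula in terms of the exponential decay rate of the coefficients on $[t_0,t]$. It holds for almost all phases of the coefficients, and for all phases under a condition on the rate that covers the classical Mhaskar--Saff theorem (Corollary~\ref{cor:MS}). The locally periodic setting of \cite{KS} is not treated.

\subsection{Relevant literature}

Background on OPUC can be found in \cite{Simon}. The regime \eqref{eq:profile} was studied on the real line by Kuijlaars and Van Assche \cite{KVA}. For non-varying coefficients with $|\alpha_n|^{1/n}\to A<1$, Mhaskar and Saff \cite{MS} showed that the zeros equidistribute on $|z|=A$.

If the coefficients are unrestricted, every probability measure on $\overline\D$ is a limit point, by Simon and Totik \cite{ST}. Mart\'inez-Finkelshtein, Prokhorov and Simanek \cite{MPS} recently placed all zeros on a prescribed circle centered at the origin while keeping finitely many initial coefficients fixed. In our problem, the coefficients are asymptotically prescribed along the whole range of indices. Zaporozhets \cite{Zap} found a necessary and sufficient condition for all but $o(n)$ zeros to approach $\T$. His criterion does not describe the zeros that stay inside. Our Lemma~\ref{lem:max} is a version of \cite[Lem.~4.2]{Zap} with matching exponential rates.

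Several tools are borrowed. The use of the Schur algorithm for $\Phi_n/\Phi_n^*$ goes back to Khrushchev \cite{Khr}, and Lemma~\ref{lem:CD} is taken from Simon \cite{SimCD}. Lemma~\ref{lem:div} is inspired by the Adamjan--Arov--Krein construction of unimodular functions \cite{AAK}. Lemma~\ref{lem:WKB} uses approximate diagonalization in the manner of Harris and Lutz \cite{HL}. The Legendre transform in Section~\ref{sec:MS} parallels the theorem of Kabluchko and Zaporozhets \cite{KZ} on random power series.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains preliminary material. Limit points are classified in Section~\ref{sec:points}, and limits in Section~\ref{sec:limits}. Section~\ref{sec:MS} is devoted to the variable Mhaskar--Saff theorem, and Section~\ref{sec:ex} to examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

As in \cite{KS,KVA}, a limit as $n/N\to t$ means a limit along every sequence of pairs $(n,N)$ with $N\to\infty$ and $n/N\to t$. A \emph{limit point} is a limit along one such sequence, and $\limsup_{n/N\to t}$ is the largest limit point. We often omit the index $N$ from coefficients and polynomials. Normalized arc length on $|z|=r$ is denoted by $\omega_r$, with $\omega=\omega_1$ and $\omega_0=\delta_0$. We put $\rho_k=(1-|\alpha_k|^2)^{1/2}$ and $\alpha_{-1}=-1$.

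\subsection{Elements of potential theory}

For a finite positive measure $\nu$ on $\overline\D$, define for $z\in\D$ and $\zeta\in\T$
\[
u_\nu(z)=\int_\D\log\Big|\frac{z-w}{1-\bar wz}\Big|\,\dd\nu(w),\qquad
p_\nu(\zeta)=\int_\D\frac{1-|w|^2}{|\zeta-w|^2}\,\dd\nu(w),
\]
and $U_\nu(\zeta)=-\int\log|\zeta-w|\,\dd\nu(w)$. Thus $-u_\nu$ is the Green potential of $\nu|_\D$, and $u_\nu\le0$ is subharmonic with $\Delta u_\nu=2\pi\nu|_\D$. Moreover, $\calP(\nu)=\nu|_\T+p_\nu\,\omega$, and $U_\nu=U_{\calP(\nu)}$ on $\T$. In particular,
\begin{equation}\label{eq:ident}
\nu\text{ is determined by }u_\nu\text{ and }\calP(\nu).
\end{equation}
If $\nu^{j}\to\nu$ weakly, then $\calP(\nu^j)\to\calP(\nu)$ weakly and
\begin{align}
&u_{\nu^j}\to u_\nu\text{ in }L^1(\D),&&\limsup u_{\nu^j}(z_j)\le u_\nu(z)\ \text{ if }z_j\to z\in\D,\label{eq:P1}\\
&U_{\nu^j}\to U_\nu\text{ in }L^1(\omega),&&\liminf U_{\nu^j}(\zeta)\ge U_\nu(\zeta)\ \text{ for all }\zeta\in\T.\label{eq:P2}
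\end{align}
Indeed, both kernels are semicontinuous, both are continuous as $L^1$-valued functions of $w\in\overline\D$, and the first one vanishes for $|w|=1$.

For $a<1$ we have $\nu_a=d_a\,\omega$, where $d_a(\zeta)=y/\sqrt{y^2-a^2}$ if $y>a$ and $d_a(\zeta)=0$ otherwise. We put $d_1=0$. The formula for the potential of an arc (see \cite[Sec.~2.7]{KS}) gives, on $\T$,
\begin{equation}\label{eq:arc}
\ee^{-U_{\nu_a}(\zeta)}=\begin{cases}\sqrt{1-a^2},& y\ge a,\\ \sqrt{1-y^2}+\sqrt{a^2-y^2},& y<a.\end{cases}
\end{equation}

\subsection{Blaschke products}

The functions $b_n=\Phi_n/\Phi_n^*$ are Blaschke products with $\frac1n\log|b_n|=u_{\nu_{n,N}}$. They satisfy $b_0=1$, $b_{k+1}(0)=-\bar\alpha_k$, and
\begin{equation}\label{eq:Schur}
b_{k+1}=\frac{zb_k-\bar\alpha_k}{1-\alpha_kzb_k}.
\end{equation}
Hence $b_{k+1}-zb_k=-\bar\alpha_k+\alpha_kzb_kb_{k+1}$. For $|z|\le1$ and $m\le n$ we obtain
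\begin{gather}
|b_n-z^{n-m}b_m|\le2\sum_{k=m}^{n-1}|\alpha_k||z|^{n-1-k},\label{eq:up}\\
(1+|\alpha_k|)\,|b_{k+1}|\ge|zb_k-\bar\alpha_k|.\label{eq:low}
\end{gather}

\begin{lem}\label{lem:max}
For $0<r<1$ put $H_{n}(r)=H_{n,N}(r)=\max_{-1\le k<n}|\alpha_k|r^{n-1-k}$. Then
\[
\frac{H_n(r)}{\ee n}\le\max_{|z|=r}|b_n(z)|\le(2n+1)H_n(r).
\]
Consequently, along any sequence with $n\to\infty$ and $\nu_{n,N}\to\nu$,
\begin{equation}\label{eq:H}
\frac1n\log H_{n,N}(r)\to\max_{|z|=r}u_\nu(z).
\end{equation}
\end{lem}

\begin{proof}
The upper bound is \eqref{eq:up} with $m=0$. Let $\|\cdot\|$ be the norm of $L^2(\omega_r)$. Since $zb_k$ is orthogonal to constants, \eqref{eq:low} gives $(1+|\alpha_k|)\|b_{k+1}\|\ge r\|b_k\|$. Also $\|b_{k+1}\|\ge|\alpha_k|$. Let $j\ge-1$ be the largest index below $n$ with $|\alpha_j|\ge1/n$. For $j\le k<n$ we get
\[
\|b_n\|\ge(1+1/n)^{-n}|\alpha_k|r^{n-1-k},
\]
while for $k<j$ we have $|\alpha_k|r^{n-1-k}\le n|\alpha_j|r^{n-1-j}$. This proves the lower bound. Relation \eqref{eq:H} now follows from \eqref{eq:P1}, the maximum principle, and the continuity of $\max_{|z|=r}u_\nu$ in $r$.
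\end{proof}

\subsection{Bernstein--Szeg\H{o} measures}

Every monic polynomial $\Phi$ of degree $n$ with zeros in $\D$ equals $\Phi_n$ for a unique choice of $\alpha_0,\dots,\alpha_{n-1}\in\D$, which we call the Verblunsky coefficients of $\Phi$. The polynomials $\varphi_k=\Phi_k/(\rho_0\cdots\rho_{k-1})$, $k\le n$, are orthonormal with respect to the probability measure $|\varphi_n|^{-2}\omega$; see \cite[Sec.~1.7]{Simon}.

\begin{lem}\label{lem:CD}
Put $h_k=|\varphi_k/\varphi_n|^2$ on $\T$. Then $n\,p_{\nu_{n,N}}=\sum_{k<n}h_k$, and for $1\le m\le n$ and $l\in\N_0$,
\[
\Big|\int\zeta^l\sum_{k<m}h_k\,\dd\omega-m\int z^l\,\dd\nu_{m,N}\Big|\le2l .
\]
\end{lem}

\begin{proof}
On $\T$ we have $n\,p_{\nu_{n,N}}=|b_n'|$. Differentiating \eqref{eq:Schur} and using $\rho_k\varphi_{k+1}^*=(1-\alpha_kzb_k)\varphi_k^*$, we get $|\varphi_{k+1}|^2|b_{k+1}'|=|\varphi_k|^2(1+|b_k'|)$. This gives the first claim.

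Let $Z$ be the compression of multiplication by $z$ in $L^2(|\varphi_n|^{-2}\omega)$ to the polynomials of degree less than $m$. Its characteristic polynomial is $\Phi_m$, so $m\int z^l\dd\nu_{m,N}=\sum_{k<m}\langle\varphi_k,Z^l\varphi_k\rangle$. The $k$th term equals $\int\zeta^lh_k\,\dd\omega$ if $k+l<m$. At most $l$ terms remain in each sum, and each has modulus at most one.
\end{proof}

\subsection{The function $T_t$}

The function $a^*$ is non-increasing on $[0,t)$, it vanishes exactly on $[t_0,t)$, and $|\alpha|\le a^*$ a.e. In particular,
\begin{equation}\label{eq:Tlow}
T_t\ge1-t_0/t\ \text{ on }\T,\qquad\sigma_t\ge(1-t_0/t)\,\omega .
\end{equation}

\begin{lem}\label{lem:T}
If $p\in C(\T)$ and $p\le T_t$ a.e., then $p\le T_t$ everywhere. If $t_0=t$, then $\calM_t(\alpha)=\{\sigma_t\}$.
\end{lem}

\begin{proof}
Regard $T_t$ as a function of $y\in[0,1]$. Suppose that $y_0>0$ and $T_t(y_0)<\infty$. For $0<\delta<y_0$,
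\[
\frac1\delta\int_{y_0-\delta}^{y_0}T_t(y)\,\dd y\le\frac1t\int_{\{a^*<y_0\}}\frac{\sqrt{y_0^2-|\alpha(s)|^2}-\sqrt{((y_0-\delta)^2-|\alpha(s)|^2)_+}}{\delta}\,\dd s .
\]
As $\delta\to0$, the integrand tends to $y_0/\sqrt{y_0^2-|\alpha(s)|^2}$, and it never exceeds twice this value. So the right-hand side tends to $T_t(y_0)$. Similarly,
\[
\frac1\delta\int_0^\delta T_t(y)\,\dd y\le\frac1t\,|\{a^*<\delta\}|\to1-\frac{t_0}t .
\]
Averaging the inequality $p\le T_t$ over the corresponding arcs proves the first claim. If $\nu\in\calM_t(\alpha)$ and $\nu(\D)>0$, then $p_\nu$ is bounded below by a positive constant. Hence $T_t(1)>0$, that is, $t_0<t$.
\end{proof}

\section{Limit points of the zero-counting measures}\label{sec:points}

\begin{thm}\label{thm:points}
Let $\alpha$ be a profile on $[0,t]$.
\begin{enumerate}[(i)]
\item For every array with profile $\alpha$, all weak limit points of $\nu_{n,N}$ as $n/N\to t$ belong to $\calM_t(\alpha)$.
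\item For every $\nu\in\calM_t(\alpha)$ there is an array with profile $\alpha$ such that $\nu_{\lfloor tN\rfloor,N}\to\nu$ weakly as $N\to\infty$.
\end{enumerate}
\end{thm}

\subsection{Proof of necessity}

The idea is that the indices lying behind a spectral gap contribute almost nothing to $\sum h_k$ at a typical point of $\T$.

\begin{proof}[Proof of Theorem~\ref{thm:points}(i)]
Let $\nu_{n,N}\to\nu$ along a sequence with $n/N\to t$. Then $\calP(\nu)=\sigma_t$ by \eqref{eq:KS}. By \eqref{eq:P2}, we may pass to a subsequence along which $U_{\nu_{n,N}}\to U_{\sigma_t}$ a.e.\ on $\T$.

Fix $s\in(0,t)$ and put $m=\lfloor sN\rfloor$. Lemma~\ref{lem:CD} and \eqref{eq:KS}, applied at both $s$ and $t$, show that
\begin{equation}\label{eq:tail}
\frac1n\sum_{k=m}^{n-1}h_k\,\omega\to\frac1t\int_s^t\nu_{|\alpha(x)|}\,\dd x\quad\text{weakly}.
\end{equation}
We claim that
\begin{equation}\label{eq:head}
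\sum_{k<m}h_k\to0\quad\text{a.e.\ on the open arc }J_s=\{\zeta\mid y(\zeta)<a^*(s)\}.
\end{equation}
Take $\zeta\in J_s$ at which the potentials converge, and put $\ell(x)=-U_{\nu_{|\alpha(x)|}}(\zeta)$. As $y<1$, this function is bounded by \eqref{eq:arc}. We have
\[
\frac{\log h_k(\zeta)}{2N}=\frac{\log|\Phi_k(\zeta)|}N-\frac{\log|\Phi_n(\zeta)|}N+\frac1N\sum_{i=k}^{n-1}\log\rho_i .
\]
Consider any subsequence, and any indices $k<m$ with $k/N\to x_0\in[0,s]$. The upper limit of the first term on the right is at most $\int_0^{x_0}\ell$. For $x_0>0$ this follows from \eqref{eq:KS} and \eqref{eq:P2}, and for $x_0=0$ from $|\Phi_k|\le2^k$. Next, $N^{-1}\log|\Phi_n(\zeta)|\to\int_0^t\ell$. Applying Fatou's lemma to the last term, we find
\[
\limsup\frac{\log h_k(\zeta)}{2N}\le-\int_{x_0}^t\Big(\ell(x)-\log\sqrt{1-|\alpha(x)|^2}\Big)\dd x .
\]
By \eqref{eq:arc}, the integrand is nonnegative, and it is positive where $|\alpha(x)|>y$. The latter happens on a subset of $[s,t]$ of positive measure. So $\max_{k<m}h_k(\zeta)$ decays exponentially, which proves \eqref{eq:head}.

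Let $\chi:\D\to[0,1]$ be continuous with compact support. The functions $p_{\chi\nu_{n,N}}$ are bounded by a constant $C$ and tend pointwise to $p_{\chi\nu}$. By Lemma~\ref{lem:CD},
\[
p_{\chi\nu_{n,N}}\le\min\Big\{C,\ \frac1n\sum_{k<m}h_k\Big\}+\frac1n\sum_{k=m}^{n-1}h_k .
\]
Integrate this against a nonnegative continuous function supported in $J_s$, use \eqref{eq:tail} and \eqref{eq:head}, and let $\chi\uparrow1$. Since $-1\notin J_s$, we obtain
\begin{equation}\label{eq:ps}
p_\nu(\zeta)\le\frac1t\int_s^td_{|\alpha(x)|}(\zeta)\,\dd x
\end{equation}
for a.e.\ $\zeta\in J_s$. For $s=0$, inequality \eqref{eq:ps} holds a.e.\ on $\T$, with a finite right-hand side, because $\calP(\nu)=\sigma_t$.

Using all rational $s$, we conclude that for a.e.\ $\zeta$, \eqref{eq:ps} holds with $s$ replaced by $s^*=\sup(\{0\}\cup\{s\mid a^*(s)>y\})$. On $(s^*,t)$ we have $a^*\le y$, and the set $\{a^*=y\}$ is null for all but countably many $y$. Hence $p_\nu\le T_t$ a.e.
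\end{proof}

\subsection{Inserting prescribed zeros}

We shall change the zeros of a polynomial while hardly changing its modulus on $\T$. The first lemma shows that this hardly changes any of its Verblunsky coefficients.

\begin{lem}\label{lem:stab}
Let $\Phi$ and $\tilde\Phi$ be monic of degree $n$ with zeros in $\D$. Suppose that $\ee^{-\delta}\le c|\tilde\Phi/\Phi|^2\le\ee^\delta$ on $\T$ for some $c>0$. Then their Verblunsky coefficients satisfy $|\alpha_k-\tilde\alpha_k|^2\le\ee^{2\delta}-1$ for $0\le k<n$.
\end{lem}

\begin{proof}
Let $\|\cdot\|$ and $\|\cdot\|_\sim$ be the $L^2$ norms for $|\Phi|^{-2}\omega$ and $c^{-1}|\tilde\Phi|^{-2}\omega$. Monic orthogonal polynomials minimize the norm, so
\[
\|\tilde\Phi_{k+1}\|^2\le\ee^\delta\|\tilde\Phi_{k+1}\|_\sim^2\le\ee^\delta\|\Phi_{k+1}\|_\sim^2\le\ee^{2\delta}\|\Phi_{k+1}\|^2 .
\]
The polynomial $q=\tilde\Phi_{k+1}-\Phi_{k+1}$ has degree at most $k$. Hence it is orthogonal to $\Phi_{k+1}$, and $\|q\|^2\le(\ee^{2\delta}-1)\|\Phi_{k+1}\|^2$. The coefficient of $z^k$ in $z^k\overline{q(1/\bar z)}$ is $\overline{q(0)}$, so $\|q\|\ge|q(0)|\,\|\Phi_k\|\ge|q(0)|\,\|\Phi_{k+1}\|$. Finally, $|q(0)|=|\alpha_k-\tilde\alpha_k|$.
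\end{proof}

For $0<r<1$ put
\[
K_r=1+\frac1{2\pi}\int_{|w|=r}\frac{|\dd w|}{|1-w|}=O\Big(\log\frac2{1-r}\Big).
\]

\begin{lem}\label{lem:div}
Let $\Phi$ be monic of degree $n$ with zeros in $\D$, and let $Q$ be monic of degree $m<n$ with zeros in $|z|<r$. Suppose that
\[
G=\frac{\Phi/\Phi^*}{Q/Q^*}\qquad\text{satisfies}\qquad\delta:=K_r\max_{|z|=r}|G(z)|\le\frac15 .
\]
Then there are $c>0$ and a monic polynomial $R$ of degree $n-m$ with zeros in $\D$ such that $\big|c|QR/\Phi|^2-1\big|\le4\delta$ on $\T$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the disk algebra. For $f$ continuous on $r\le|z|\le1$ and analytic in the interior, the principal part of the Laurent series of $f$ is
\[
f_-(z)=\frac1{2\pi\ii}\oint_{|w|=r}\frac{f(w)}{z-w}\,\dd w .
\]
On $\T$, the functions $f-f_-$ and $\overline{f_-}$ are boundary values of elements of $\mathcal A$, and $|f_-|\le K_r\max_{|w|=r}|f|$. Therefore
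\[
h\mapsto\overline{(G-G^2h)_-}
\]
is a contraction of $\mathcal A$ with constant at most $\delta^2$. Its fixed point $h$ satisfies $\|h\|_\infty\le\delta/(1-\delta^2)\le2\delta$.

On $\T$ put $W=1-Gh-\overline{Gh}$. Since $|G|=1$ there, $W$ is real with $|W-1|\le4\delta<1$, and
\[
GW=(G-G^2h)-(G-G^2h)_-\in\mathcal A .
\]
Consequently, the positive function $F=W|\Phi/Q|^2$ satisfies
\[
z^{n-m}F=W\,\frac{\Phi\Phi^*}{QQ^*}=GW\Big(\frac{\Phi^*}{Q^*}\Big)^2\in\mathcal A .
\]
Thus the Fourier coefficients of $F$ with index below $m-n$ vanish. As $F$ is real, it is a trigonometric polynomial of degree at most $n-m$. By the Fej\'er--Riesz theorem, $F=c|R|^2$ with $R$ monic of degree $n-m$ and all zeros in $\D$ (possibly at the origin). Then $c|QR/\Phi|^2=W$.
\end{proof}

\subsection{Smoothly varying coefficients}

To apply Lemma~\ref{lem:div}, we need to know how fast $b_n$ decays just inside $\T$.

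\begin{lem}\label{lem:WKB}
Let $\gamma:[0,1]\to\D$ be smooth and vanish near $1$, and let $b_n$ correspond to the coefficients $\gamma(k/n)$, $0\le k<n$. Let $s\in[0,1)$, and let $I\subset\T$ be a closed arc on which $y>\max_{[s,1]}|\gamma|$. Then there is $C$ such that, for all $n$, $\zeta\in I$ and $0\le\eta\le(\log n)/n$,
\[
|b_n(\ee^{-\eta}\zeta)|\le C\exp\Big(-n\eta\int_s^1d_{|\gamma(x)|}(\zeta)\,\dd x\Big)+\frac Cn .
\]
\end{lem}

\begin{proof}
We may assume that $n$ is large. Write $z=\ee^{-\eta}\zeta=\ee^{\ii\vartheta}$, where $\vartheta=\theta+\ii\eta$ and $0<\theta<2\pi$. All estimates below are uniform in $z$ and $x\in[s,1]$. The vector $(\Phi_k,\Phi_k^*)^T$ is advanced by the matrix
\[
B(x)=\begin{pmatrix}z&-\overline{\gamma(x)}\\-\gamma(x)z&1\end{pmatrix},\qquad x=k/n .
\]
Put $\rho=(1-|\gamma(x)|^2)^{1/2}$. Since $|\cos(\theta/2)|<\rho$, the function $\phi=\arccos(\rho^{-1}\cos(\vartheta/2))$ is smooth in $x$ and analytic in $\vartheta$. The eigenvalues of $B$ are
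\[
\lambda_1=\rho\,\ee^{\ii\vartheta/2+\ii\phi},\qquad\lambda_2=\rho\,\ee^{\ii\vartheta/2-\ii\phi}.
\]
They stay away from $0$ and from each other. At $\eta=0$ we have $2\,\partial_\vartheta\phi=d_{|\gamma(x)|}(\zeta)\ge1$, so
\begin{equation}\label{eq:ratio}
|\lambda_1/\lambda_2|=\exp\big(-\eta\,d_{|\gamma(x)|}(\zeta)+O(\eta^2)\big)\le1 .
\end{equation}
Put $\kappa=\lambda_2-z$. At $\eta=0$ we have $|\kappa|=y+\sqrt{y^2-|\gamma|^2}>|\gamma|$. Hence the off-diagonal entries of
\[
S(x)=\begin{pmatrix}1&-\bar\gamma/\kappa\\ \gamma z/\kappa&1\end{pmatrix}
\]
are bounded in modulus by a constant $q<1$. From $\lambda_1+\lambda_2=1+z$ and $\lambda_1\lambda_2=\rho^2z$ one checks that $S^{-1}BS=D=\diag(\lambda_1,\lambda_2)$.

Let $E=S^{-1}\partial_xS$, and let $X$ be the off-diagonal matrix for which $DX-XD-ED$ is diagonal. It exists and is smooth in $x$ because $\lambda_1\ne\lambda_2$. For $\tilde S=S(\mathbf 1+X/n)$ we get
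\[
\tilde S(x+\tfrac1n)^{-1}B(x)\tilde S(x)=D+\tfrac1n(DX-XD-ED)+O(n^{-2}).
\]
At $x=k/n$, this is a nonzero scalar multiple of $\diag(q_k,1)+O(n^{-2})$, where $q_k=(\lambda_1/\lambda_2)(1+O(1/n))$. By \eqref{eq:ratio}, $|q_k|\le1+O(1/n)$. With $m=\lceil sn\rceil$, the product of these matrices over $m\le k<n$ is therefore a multiple of $\diag(\prod q_k,1)+O(1/n)$.

Since $|b_m|\le1$ and $q<1$, the vector $\tilde S(m/n)^{-1}(b_m,1)^T$ is a multiple of $(\xi,1)^T$ with $\xi=O(1)$. Since $\gamma$ vanishes near $1$, we have $\tilde S(1)=\mathbf 1$. It follows that $|b_n|\le C\prod|q_k|+C/n$. Finally, \eqref{eq:ratio} gives
\[
\prod_{k=m}^{n-1}|q_k|=\exp\Big(-n\eta\int_s^1d_{|\gamma(x)|}(\zeta)\,\dd x+O(1)\Big).\qedhere
\]
\end{proof}

\subsection{Proof of sufficiency}

The measure $\sigma_t$ is easy to realize. Take any array with profile $\alpha$, and replace every entry of modulus less than $1/(N+1)$ by $1/(N+1)$. The new array has profile $\alpha$ and satisfies \eqref{eq:A} with $A=1$, so $\nu_{n,N}\to\sigma_t$ by \cite[Thm.~18]{KS}. The next proposition covers all other measures and completes the proof of Theorem~\ref{thm:points}.

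\begin{prop}\label{prop:build}
Let $\nu\in\calM_t(\alpha)$ with $\nu(\D)>0$, and write $n_0=\lfloor tN\rfloor$. There is an array with profile $\alpha$ such that $\nu_{n_0,N}\to\nu$ and $\sup_{k\ge t_0N}|\alpha_{k,N}|\to0$ as $N\to\infty$, and $\alpha_{k,N}=0$ for $k\ge n_0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:T}, $t_0<t$. The rescaling $s\mapsto s/t$ does not change $\sigma_t$ or $T_t$, so in the first four steps we take $t=1$.

1) \emph{Smoothing the profile.} Let $\Sigma\subset(0,1)$ be a set of full measure on which \eqref{eq:profile} holds for some array. The restriction $\alpha|_\Sigma$ is continuous. Indeed, if $s_j\to s$ within $\Sigma$, we can choose $n_j/N_j\to s$ with $|\alpha_{n_j,N_j}-\alpha(s_j)|<1/j$.

Extend $\alpha$ by zero to $(1,\infty)$, fix a smooth probability density $\psi$ supported in $(0,1)$, and put
\[
\gamma_\epsilon(x)=(1-\epsilon)\int_0^1\alpha(x+\epsilon v)\psi(v)\,\dd v .
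\]
This smooth function takes values in $\D$ and satisfies $|\gamma_\epsilon|\le a^*(s)$ on $[s,1]$. In particular, it vanishes on $[t_0,1]$. Moreover,
\begin{equation}\label{eq:moll}
\gamma_\epsilon(x)\to\alpha(s)\quad\text{as }\epsilon\to0\text{ and }x\to s\in\Sigma .
\end{equation}
Let $\Phi_n$ be the polynomial with Verblunsky coefficients $\gamma_\epsilon(k/n)$, $0\le k<n$, and let $b_n=\Phi_n/\Phi_n^*$.

2) \emph{Decay of $b_n$.} Fix $\delta\in(0,1)$, and let $\tau$ be the restriction of $(1-\delta)\nu$ to $|z|\le1-\delta$. The function $p=p_\tau$ is continuous and $p\le(1-\delta)T_1$ a.e. By Lemma~\ref{lem:T} and \eqref{eq:Tlow}, $p<T_1$ everywhere. We claim that for each sufficiently small $\epsilon$ there are $c_0,C>0$ such that
\begin{equation}\label{eq:decay}
|b_n(\ee^{-\eta}\zeta)|\le C\ee^{-n\eta(p(\zeta)+c_0)}+\frac Cn,\qquad\zeta\in\T,\quad0\le\eta\le\frac{\log n}n .
\end{equation}
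By compactness, it suffices to prove this for $\zeta$ near a given point $\zeta_0$.

For $\zeta_0=1$, use $p(1)<1-t_0$ and $b_n=z^{n-m}b_m$ with $m=\lceil t_0n\rceil$. For $\zeta_0\ne1$, the inequality $p(\zeta_0)<T_1(\zeta_0)$ and monotone convergence provide $s<1$ with
\[
a^*(s)<y(\zeta)\quad\text{and}\quad p(\zeta)<\int_s^1d_{|\alpha(x)|}(\zeta)\,\dd x
\]
at $\zeta=\zeta_0$. By continuity, both inequalities hold on a closed arc $I$ around $\zeta_0$. Since $|\gamma_\epsilon|\le a^*(s)$ on $[s,1]$, relation \eqref{eq:moll} implies $\int_s^1d_{|\gamma_\epsilon(x)|}\dd x\to\int_s^1d_{|\alpha(x)|}\dd x$ uniformly on $I$. Lemma~\ref{lem:WKB} now gives \eqref{eq:decay} on $I$.

3) \emph{Inserting the zeros.} Fix such an $\epsilon$. Choose monic polynomials $Q_n$ with zeros in $|z|\le1-\delta$ whose zero-counting measures, normalized by $1/n$, tend to $\tau$. As $\tau(\D)<1$, we have $\deg Q_n<n$ for large $n$. Put
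\[
\eta=\frac{c_1\log n}n,\qquad c_1=\frac1{2+2\max p},\qquad r=\ee^{-\eta}.
\]
Uniformly for $|w|\le1-\delta$ and $\zeta\in\T$,
\[
\log\Big|\frac{r\zeta-w}{1-\bar wr\zeta}\Big|=-\eta\,\frac{1-|w|^2}{|\zeta-w|^2}+O(\eta^2).
\]
Hence $|(Q_n/Q_n^*)(r\zeta)|=n^{-c_1p(\zeta)+o(1)}$ uniformly in $\zeta$. By \eqref{eq:decay},
\[
\max_{|z|=r}\Big|\frac{b_n}{Q_n/Q_n^*}\Big|\le n^{-c_0c_1+o(1)}+n^{-1/2+o(1)},
\]
whereas $K_r=O(\log n)$. Lemma~\ref{lem:div} yields monic polynomials $R_n$ with zeros in $\D$ such that $\deg(Q_nR_n)=n$ and a constant multiple of $|Q_nR_n/\Phi_n|$ tends to $1$ uniformly on $\T$.

4) \emph{Moving the other zeros to the circle.} We use a Frostman shift. Write $R_n(0)=\beta|R_n(0)|$ with $|\beta|=1$, and put
\[
\tilde R_n=\frac{R_n+\beta R_n^*/n}{1+|R_n(0)|/n},\qquad\Psi_n=Q_n\tilde R_n .
\]
The polynomial $\tilde R_n$ is monic of the same degree as $R_n$, and its zeros lie in $\D$ by Rouch\'e's theorem. On $\T$ we have $|\tilde R_n/R_n|=1+O(1/n)$. By Lemma~\ref{lem:stab}, the Verblunsky coefficients of $\Psi_n$ equal $\gamma_\epsilon(k/n)+o(1)$, uniformly in $k<n$.

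Furthermore, $|\tilde R_n(0)|\ge1/n$. The subharmonic function $\log|\tilde R_n/\tilde R_n^*|\le0$ thus has $L^1(\D)$ norm at most $\pi\log n$. Together with \eqref{eq:P1}, this gives
\[
\frac1n\log|\Psi_n/\Psi_n^*|\to u_\tau\quad\text{in }L^1(\D).
\]

5) \emph{The diagonal sequence.} As $\delta\to0$, we have $u_\tau\to u_\nu$ in $L^1(\D)$. Let $\delta$ and $\epsilon$ tend to zero sufficiently slowly as $n\to\infty$. We obtain polynomials $\Psi_n$ with $\frac1n\log|\Psi_n/\Psi_n^*|\to u_\nu$ in $L^1(\D)$, whose Verblunsky coefficients equal $\gamma_{\epsilon(n)}(k/n)+o(1)$ uniformly in $k$.

Returning to general $t$, let $\alpha_{k,N}$, $k<n_0$, be the Verblunsky coefficients of $\Psi_{n_0}$, and let $\alpha_{k,N}=0$ for $k\ge n_0$. This array has profile $\alpha$ by \eqref{eq:moll}, and it tends to zero uniformly for $k\ge t_0N$. By \eqref{eq:KS}, \eqref{eq:P1} and \eqref{eq:ident}, the only limit point of $\nu_{n_0,N}$ is $\nu$.
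\end{proof}

\section{Asymptotic zero distributions for variable OPUC}\label{sec:limits}

A limit as $n/N\to t$ is also attained along consecutive degrees, and this imposes one more constraint.

\begin{thm}\label{thm:limits}
Let $\alpha$ be a profile on $[0,t]$, let $A\in[0,1]$, and let $\nu$ be a probability measure on $\overline\D$. The following statements are equivalent.
\begin{enumerate}[(a)]
\item Some array with profile $\alpha$ satisfies \eqref{eq:A} and $\wlim_{n/N\to t}\nu_{n,N}=\nu$.
\item Some array with profile $\alpha$ satisfies $\limsup_{n/N\to t}|\alpha_{n-1,N}|^{1/n}=A$ and $\wlim_{n/N\to t}\nu_{n,N}=\nu$.
\item $\nu\in\calM_t(\alpha)$, and $u_\nu(z)\ge u_\nu(0)=\log A$ for all $z\in\D$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b).

\emph{(b) implies (c).} Theorem~\ref{thm:points} gives $\nu\in\calM_t(\alpha)$. Take a sequence with $n/N\to t$ and $|\alpha_{n-1}|^{1/n}\to A$. By \eqref{eq:low}, $|\alpha_{n-1}|\le|b_{n-1}(z)|+2|b_n(z)|$. Both $\nu_{n-1,N}$ and $\nu_{n,N}$ tend to $\nu$, so \eqref{eq:P1} gives $\log A\le u_\nu(z)$ for all $z\in\D$.

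If $A'>A$, there is $\delta>0$ such that $|\alpha_k|\le(A')^n$ for $(1-\delta)n\le k<n$ and all large $n$. By \eqref{eq:H},
\[
u_\nu(0)\le\max_{|z|=r}u_\nu\le\max\{\log A',\ \delta\log r\}.
\]
Letting $r\to0$ and then $A'\to A$, we get $u_\nu(0)\le\log A$.

\emph{(c) implies (a).} If $A=1$, then $\nu=\sigma_t$, and this case was settled before Proposition~\ref{prop:build}. Let $A<1$. Then $\nu(\D)>0$ and $t_0<t$. Take the array from Proposition~\ref{prop:build}. It satisfies $\alpha_k=0$ for $k\ge n_0$, and $|\alpha_k|\le r^{k+1-n_0}H_{n_0}(r)$ for $k<n_0$. Use \eqref{eq:H}, let $r\to0$, and recall that $u_\nu$ is upper semicontinuous. This gives
\begin{equation}\label{eq:supA}
\limsup_{n/N\to t}|\alpha_{n-1,N}|^{1/n}\le\ee^{u_\nu(0)}=A .
\end{equation}
By \eqref{eq:up}, it follows that
\begin{equation}\label{eq:close}
\limsup_{n/N\to t}|b_n(z)-z^{n-n_0}b_{n_0}(z)|^{1/n}\le A,\qquad0<|z|<1 .
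\end{equation}

We now perturb the array. If $A=0$, put $\tilde\alpha_k=\alpha_k$. If $A>0$, let $\eta_N=A^{n_0}$, and let $z_1=0,z_2,z_3,\dots$ be dense in $\D$. For large $N$, keep $\tilde\alpha_k=\alpha_k$ for $k<t_0N$, and for $k\ge t_0N$ choose $\tilde\alpha_k$ successively so that
\begin{equation}\label{eq:choice}
|\tilde\alpha_k-\alpha_k|\le\eta_N,\qquad\big|z_i\tilde b_k(z_i)-\overline{\tilde\alpha_k}\big|\ge\frac{\eta_N}{2N}\quad(1\le i\le N).
\end{equation}
This is possible because $N$ disks of radius $\eta_N/(2N)$ cannot cover a disk of radius $\eta_N$. The new array has profile $\alpha$. It satisfies \eqref{eq:A}, by \eqref{eq:supA} and the case $i=1$ of \eqref{eq:choice}.

The coefficients with $k\ge t_0N$ are uniformly $o(1)$, so for these $k$ the recursion \eqref{eq:Schur} gives
\[
|\tilde b_{k+1}(z)-b_{k+1}(z)|\le(1+o(1))\,|z|\,|\tilde b_k(z)-b_k(z)|+C\eta_N .
\]
Hence $\tilde b_n(z)-b_n(z)=O(\eta_N)$ for each $z\in\D$, and \eqref{eq:close} remains valid with $\tilde b_n$ in place of $b_n$.

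Let $\nu'$ be any limit point of the zero-counting measures of the new array as $n/N\to t$. Pass to a subsequence along which $\frac1n\log|\tilde b_n|\to u_{\nu'}$ and $\frac1n\log|b_{n_0}|\to u_\nu$ a.e. Since $n-n_0=o(n)$, inequality \eqref{eq:close} implies
\[
\max\{u_{\nu'},\log A\}=\max\{u_\nu,\log A\}=u_\nu\quad\text{a.e.}
\]
If $A>0$, then \eqref{eq:low} and \eqref{eq:choice} give $|\tilde b_n(z_i)|\ge\eta_N/(4N)$ for $i\le N$. By \eqref{eq:P1}, $u_{\nu'}(z_i)\ge\log A$ for all $i$, and so $u_{\nu'}\ge\log A$ on $\D$ by upper semicontinuity. For $A=0$ this inequality is trivial. Thus $u_{\nu'}=u_\nu$ a.e., and $\nu'=\nu$ by \eqref{eq:KS} and \eqref{eq:ident}.
\end{proof}

\begin{cor}\label{cor:dich}
Let $\alpha$ be a profile on $[0,t]$.
\begin{enumerate}[(i)]
\item If $t_0=t$, then $\wlim_{n/N\to t}\nu_{n,N}=\sigma_t$ for every array with profile $\alpha$, and \eqref{eq:A} cannot hold with $A<1$.
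\item If $t_0<t$, then for each $A\in[0,1)$ uncountably many measures occur as limits for arrays with profile $\alpha$ that satisfy \eqref{eq:A}.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:points} and~\ref{thm:limits} and Lemma~\ref{lem:T}. For (ii), let $0<c\le1-t_0/t$ and $r=A^{1/c}$. By \eqref{eq:Tlow}, the measure $\nu=\sigma_t+c(\omega_r-\omega)$ lies in $\calM_t(\alpha)$. Since $u_\nu(z)=c\log\max\{|z|,r\}$, Theorem~\ref{thm:limits} applies.
\end{proof}

\begin{rem}
The convergence in part (i) can also be deduced from \eqref{eq:KS} and the bound of Zaporozhets \cite[Prop.~1.3]{Zap}.
\end{rem}

\section{A variable Mhaskar--Saff theorem}\label{sec:MS}

In this section, the array has profile $\alpha$ with $t_0<t$, and we assume that the limit
\begin{equation}\label{eq:Lambda}
\Lambda(r)=\lim_{n/N\to t}\frac1n\log H_{n,N}(r),\qquad0<r<1,
\end{equation}
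exists. This assumption involves only the moduli of the coefficients. By \eqref{eq:H}, it is necessary for the convergence of $\nu_{n,N}$.

The function $\Lambda$ is non-decreasing and convex in $\log r$, and
\begin{equation}\label{eq:Lbounds}
(1-t_0/t)\log r\le\Lambda(r)\le0 .
\end{equation}
For the lower bound, use the term $k=-1$ of $H_n$ if $t_0=0$. Otherwise use $k=\lfloor sN\rfloor$, where $s<t_0$ is arbitrarily close to $t_0$ and the limit in \eqref{eq:profile} exists and is nonzero.

Let $\tau_\Lambda$ be the rotation-invariant measure on $\D$ with $\tau_\Lambda(\{|z|\le r\})=r\Lambda'(r+)$. Then $u_{\tau_\Lambda}(z)=\Lambda(|z|)$, and $\tau_\Lambda(\D)\le1-t_0/t$ by \eqref{eq:Lbounds}. Hence
\[
\nu_\Lambda=\tau_\Lambda+\sigma_t-\tau_\Lambda(\D)\,\omega\in\calM_t(\alpha).
\]

\begin{thm}\label{thm:MS}
Under these assumptions, the following holds.
\begin{enumerate}[(i)]
\item If $\{|z|\mid z\in\supp\tau_\Lambda\}$ is nowhere dense, then $\wlim_{n/N\to t}\nu_{n,N}=\nu_\Lambda$.
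\item Let $\Lambda$ be arbitrary, and multiply the coefficients $\alpha_{k,N}$ with $k\ge t_0N$ by independent random variables uniformly distributed on $\T$. Then, almost surely, $\wlim_{n/N\to t}\nu_{n,N}=\nu_\Lambda$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:V}
Suppose that $N^{-1}\log|\alpha_{n,N}|\to-V(s)\in[-\infty,0]$ as $n/N\to s$, for every $s\in(t_0,t]$, and put $V(t_0)=0$. Then \eqref{eq:Lambda} holds with the Legendre transform
\[
\Lambda(r)=\frac1t\sup_{t_0\le s\le t}\big((t-s)\log r-V(s)\big).
\]
To see this, pass to subsequences along which the index $k$ maximizing $H_{n,N}(r)$ satisfies $k/N\to s$. The values $s\le t_0$ contribute at most $(1-t_0/t)\log r$, and this is matched by the argument for \eqref{eq:Lbounds}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:MS}]
The multiplication in (ii) changes neither the profile nor $\Lambda$. In both parts, \eqref{eq:H} shows that every limit point $\nu$ satisfies $\max_{|z|=r}u_\nu=\Lambda(r)$. By \eqref{eq:KS} and \eqref{eq:ident}, it remains to prove that $u_\nu(z)\ge\Lambda(|z|)$ a.e.

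(i) On an open annulus centered at $0$ and disjoint from $\supp\tau_\Lambda$, the function $u_\nu(z)-\Lambda(|z|)$ is subharmonic and attains its maximum $0$. So it vanishes there. These annuli are dense in $\D$, and the claim follows from the upper semicontinuity of $u_\nu$.

(ii) Put $m=\lceil t_0N\rceil$ and fix $0<|z|<1$. For $i\ge m$, let
\[
\xi_i=\log|zb_i(z)-\bar\alpha_i|-\log\max\{|zb_i(z)|,|\alpha_i|\},
\]
with $\xi_i=0$ if the maximum vanishes. Conditionally on the earlier phases, $\xi_i$ is distributed as $\log|1-q\beta|$, where $q\in[0,1]$ and $\beta$ is uniform on $\T$. These variables have mean zero, and $\mathbb E\,\ee^{|\xi_i|/2}$ is bounded uniformly in $q$. Hence the conditional expectation of $\ee^{-v\xi_i}$ is at most $\ee^{Cv^2}$ for $0\le v\le1/4$. Taking $v=N^{-1/2}$, we get
\[
\mathbb P\Big(\sum_{i=k}^{n-1}\xi_i\le-N^{3/4}\Big)\le C'\ee^{-N^{1/4}},\qquad m\le k<n\le2tN .
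\]
By the Borel--Cantelli lemma and Fubini's theorem, almost surely the following holds for a.e.\ $z$: all these sums exceed $-N^{3/4}$ once $N$ is large. Fix such an outcome.

By \eqref{eq:low},
\[
\log|b_{i+1}(z)|\ge\log\max\{|zb_i(z)|,|\alpha_i|\}+\xi_i-|\alpha_i| .
\]
Moreover, $\sum_{i=m}^{n-1}|\alpha_i|=o(N)$ as $n/N\to t$, because $\alpha=0$ a.e.\ on $[t_0,t]$. Iterating, we obtain for a.e.\ $z$
\begin{align*}
\log|b_n(z)|&\ge\log\max\Big\{|z^{n-m}b_m(z)|,\ \max_{m\le k<n}|\alpha_k||z|^{n-1-k}\Big\}-o(N)\\
&\ge\log H_n(|z|)+\log|b_m(z)|-o(N).
\end{align*}
If $t_0=0$, then $b_m=1$. If $t_0>0$, Corollary~\ref{cor:dich}(i) applies on $[0,t_0]$ and gives $N^{-1}\log|b_m|\to0$ in $L^1(\D)$. Passing to subsequences that converge a.e., we conclude that $u_\nu(z)\ge\Lambda(|z|)$ a.e.\ for every limit point $\nu$.
\end{proof}

\begin{cor}\label{cor:MS}
Suppose that an array has profile $\alpha$ with $t_0<t$ and satisfies \eqref{eq:A}. Put $r_0=A^{t/(t-t_0)}$, and assume that $A<1$ and
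\[
\limsup_{n/N\to s}|\alpha_{n,N}|^{1/N}\le r_0^{\,s-t_0}\quad\text{for all }s\in(t_0,t).
\]
Then
\[
\wlim_{n/N\to t}\nu_{n,N}=\Big(1-\frac{t_0}t\Big)\omega_{r_0}+\frac1t\int_0^{t_0}\nu_{|\alpha(s)|}\,\dd s .
\]
\end{cor}

\begin{proof}
We check \eqref{eq:Lambda} with $\Lambda(r)=(1-t_0/t)\log\max\{r,r_0\}$. The upper bound follows from the hypotheses as in Remark~\ref{rem:V}. The lower bound comes from the term $k=n-1$ and the argument for \eqref{eq:Lbounds}. Now apply Theorem~\ref{thm:MS}(i).
\end{proof}

If $\alpha_{n,N}=\alpha_n$ and $|\alpha_n|^{1/n}\to A<1$, then $t_0=0$ and $r_0=A$, and we recover the theorem of Mhaskar and Saff \cite{MS}.

\section{Examples}\label{sec:ex}

\begin{example}
If $|\alpha|$ is non-increasing, then $a^*=|\alpha|$ a.e., and $T_t$ is the density of the absolutely continuous part of $\sigma_t$. In this case, every measure with balayage $\sigma_t$ is a limit point. For $\alpha=0$, the limit points are exactly the probability measures on $\overline\D$ with $\int z^k\dd\nu=0$ for all $k\ge1$.
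\end{example}

\begin{example}\label{ex:barrier}
Let $t=1$, $0<a<1$ and $0<t_1<t_0<1$. Let $\alpha=a$ on $[t_1,t_0]$ and $\alpha=0$ elsewhere. Then
\[
\sigma_1=(1-t_0+t_1)\,\omega+(t_0-t_1)\,\nu_{a},
\]
but $T_1=1-t_0$ on the arc $y<a$. For $1-t_0<c\le1-t_0+t_1$, the probability measure $\sigma_1+c(\delta_0-\omega)$ has balayage $\sigma_1$, and yet it is not a limit point. If the block where $\alpha=a$ is moved to $[0,t_0-t_1]$, then $\sigma_1$ is unchanged and the same measure becomes a limit. So, unlike $\sigma_t$, the set $\calM_t(\alpha)$ depends on the order in which $\alpha$ takes its values.
\end{example}

\begin{example}
Let $t_0<t$, $w\in\D$ and $0\le r<1$, and let $c>0$ satisfy $c(1+|w|)/(1-|w|)\le1-t_0/t$. Let $\tau$ be the image of $c\,\omega_r$ under the map $z\mapsto(z+w)/(1+\bar wz)$. Then
\[
u_\tau(z)=c\log\max\Big\{r,\Big|\frac{z-w}{1-\bar wz}\Big|\Big\},\qquad p_\tau(\zeta)=c\,\frac{1-|w|^2}{|\zeta-w|^2}.
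\]
The measure $\tau+\sigma_t-p_\tau\omega$ is always a limit point, by Theorem~\ref{thm:points}. By Theorem~\ref{thm:limits}, it is a limit as $n/N\to t$ if and only if $|w|\le r$, and then $A=r^c$. Thus the zeros inside $\D$ can converge to a circle that is not centered at the origin, but that circle must enclose or pass through the origin.
\end{example}

\begin{example}
Let $t=1$ and $\kappa>0$, and let $|\alpha_{n,N}|=\ee^{-\kappa(n+1)^2/N}$ with independent uniform phases. Here $\alpha=0$ a.e., $A=\ee^{-\kappa}$ and $V(s)=\kappa s^2$. Remark~\ref{rem:V} gives $r\Lambda'(r)=(1+(\log r)/(2\kappa))_+$. By Theorem~\ref{thm:MS}(ii), the limit almost surely has the area density
\[
\frac1{4\pi\kappa|z|^2}\quad\text{on the annulus }\ee^{-2\kappa}<|z|<1 .
\]
The coefficients $\ee^{-\kappa(n+1)}$ have the same $\alpha$ and $A$, and their limit is $\omega_A$.

This example also shows that Theorem~\ref{thm:MS}(i) fails without a condition on $\Lambda$. Let $\psi\ge0$ be a nonzero smooth function supported in a small disk inside the annulus. For small $\epsilon>0$, the measure $\nu=\nu_\Lambda-\frac{\epsilon}{2\pi}\Delta\psi$ is positive, with $p_\nu=p_{\nu_\Lambda}$ and $u_\nu=\Lambda(|z|)-\epsilon\psi\ge-\kappa=u_\nu(0)$. By Theorem~\ref{thm:limits}, $\nu$ is the limit for some array with profile $0$. By \eqref{eq:H}, that array has the same function $\Lambda$.
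\end{example}

\end{document}
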